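\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{The Almost Sure Invariance Principle and the Dispersion of
Lossy Compression for Beta-Mixing Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Shannon's rate-distortion theorem, $n$ letters of an ergodic source can be
described to within average distortion $D$ using about $nR(D)$ nats. The next
term is known for memoryless and for Gauss--Markov sources. We determine it for
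every $\beta$-mixing source on a finite or compact alphabet whose mixing
coefficients decay with a power $p>1$. For every $0<D<D_{\max}$, the logarithm of
the least number of distortion balls which cover measure $1-\varepsilon$ is
$nR(D)+\sigma\sqrt n\,\Phi^{-1}(1-\varepsilon)+o(\sqrt n)$, where $\sigma^2$ is the
asymptotic variance of the tilted information function. This includes all mixing
finite-state Markov and hidden Markov sources, for which in general no formula for
$R(D)$ is known. The expansion can fail when $p=1$. We also prove the almost sure
invariance principle for the tilted information function, the central limit theorem
and the law of the iterated logarithm for optimal code lengths, and the
differentiability of $R$.
\end{abstract}

\section{Introduction}

Let $\mu$ be a shift invariant ergodic measure on sequences over a finite alphabet,
and let $I_n(x)=-\log\mu(A_n(x))$ be the information function, where $A_n(x)$ is the
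$n$-cylinder at $x$. Up to logarithmic terms, $I_n$ is the length of the best lossless
description of the first $n$ letters. Its linear growth is the subject of the
Shannon-McMillan-Breiman theorem, and its fluctuations decide how well one can
compress at a finite block length. Ibragimov~\cite{Ibr} showed that these
fluctuations are normal, and Philipp and Stout~\cite{PS} obtained the almost sure
invariance principle (ASIP). Both assume strong mixing together with a regularity
condition on conditional probabilities. Kontoyiannis~\cite{Kon1} drew the
consequences for coding. Haydn~\cite{Hay1,Hay2} removed the regularity condition for
$\beta$-mixing measures; for a finite alphabet his ASIP asks for decay with a
power $p>7$.

Here we consider the same question when the description is allowed an average
distortion $D$. Cylinders are then replaced by balls, for instance Hamming balls, and
the entropy by the rate-distortion function $R(D)$ (see~\cite{Ber}). For memoryless
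sources Kontoyiannis~\cite{Kon2} found the fluctuations of the optimal code length.
Ingber and Kochman~\cite{IK} and Kostina and Verd\'u~\cite{KV} found the term of order
$\sqrt n$ for codes of fixed length; the variance which appears in it is called the
{\em dispersion}. Tian and Kostina~\cite{TK} treated the Gauss--Markov source with
squared error, which an orthogonal change of coordinates turns into independent
variables. For mixing sources there are limit theorems for the mass which a fixed
product measure gives to a ball, due to Dembo and Kontoyiannis~\cite{DK1,DK2} and Yang
and Zhang~\cite{YZ}. Those describe codebooks with independent letters, which in
general do not attain $R(D)$ when the source has memory.

To our knowledge the second order term has remained open even for finite-state Markov
chains. The difficulty is that the optimal distribution of the codewords is defined
only by a variational problem on $n$-blocks, and it is not known to be Markov, Gibbs
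or mixing. Already for the symmetric chain on two states, $R(D)$ is known in closed
form only below a critical distortion found by Gray~\cite{Gray}.

In the present paper we solve the problem for all $\beta$-mixing measures with $p>1$,
without identifying the optimal distribution. There are three main points. First, the
optimality conditions of the variational problem force the lossy analogue of $I_n$
to be nearly additive along orbits, with a defect whose tail is controlled by $\beta$.
(For the expected values such an estimate goes back to Wyner and Ziv~\cite{WZ}.) This
makes the method of blocks and gaps of~\cite{PS,Hay2} available. Second, a coboundary
argument shows that $R$ has no corners. At a corner several Lagrange multipliers would
compete, and there would be no reason to expect a normal limit. Third, a bisection
argument meets the distortion constraint exactly while cutting the block at only
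$\OO(\log n)$ places.

Section~\ref{main} contains the definitions and the theorems. In
Section~\ref{variance} we prove near additivity and the existence of the variance, and
in Section~\ref{proof.ASIP} the ASIP. Section~\ref{proof.smooth} shows that $R$ is
differentiable, and in Section~\ref{proof.coding} we construct the codes.

\section{Main results}\label{main}

Let the source alphabet $\A$ and the reproduction alphabet $\B$ be compact metric
spaces, for example finite sets. Let $\mu$ be a probability measure on
$\Omega=\A^{\mathbb Z}$ which is invariant under the shift $T$, and denote the
coordinates by $X_i$. The {\em distortion} is a continuous function
$\rho:\A\times\B\to[0,1]$ with $\min_b\rho(a,b)=0$ for every $a$. We put
$$
D_{\max}=\min_{b\in\B}\E\rho(X_0,b).
$$
Intervals $\Lambda=(a,b]$ are intervals of integers, and $X_\Lambda=(X_i)_{i\in\Lambda}$.
We write $\rho_\Lambda(x,y)=\sum_{i\in\Lambda}\rho(x_i,y_i)$ and $\rho_n=\rho_{(0,n]}$.
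Logarithms are natural, and $\Phi$ is the standard normal distribution function.

\subsection{Mixing}

The distance of two probability measures is $\sup_E|\nu(E)-\nu'(E)|$.

\begin{definition}
Let $\beta(k)$ be the distance between the joint law of $(X_i)_{i\le0}$ and
$(X_i)_{i>k}$ and the product of their laws. The measure $\mu$ is
{\em $\beta$-mixing} if $\beta(k)\to0$. We say that $\beta$ decays with power $p$ if
$\beta(k)=\OO(k^{-p})$.
\end{definition}

\noindent For a finite alphabet this is the coefficient of~\cite{Hay2} up to a factor
$2$. We use three standard consequences.
\begin{enumerate}
\item The joint law of $m$ blocks which are separated by gaps of at least $k$ letters
is within $(m-1)\beta(k)$ of the product of their laws.
\item Functions $U,V$ of two such blocks satisfy
$|\Cov(U,V)|\le2\beta(k)\|U\|_\infty\|V\|_\infty$.
\item (Berbee's lemma~\cite{Bee}.) Given successive blocks, there are, on an extension
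of the probability space, independent blocks with the same individual laws, such that a
block preceded by a gap of $k$ letters differs from its copy with probability at most
$\beta(k)$.
\end{enumerate}

\subsection{The tilted information function}

Let $R_n(D)$ be the infimum of the mutual information $\mathsf I(X_{(0,n]};Y)$ over all
$\B^n$-valued random variables $Y$ with $\E\rho_n(X,Y)\le nD$. This sequence is
subadditive. The {\em rate-distortion function} $R(D)=\lim_nR_n(D)/n$ is convex,
non-increasing and finite for $D>0$.

For $s\ge0$ and a probability measure $Q$ on $\B^n$ put
$$
J_Q^s(x)=-\log\int e^{-s\rho_n(x,y)}\,dQ(y),\qquad F_n(s)=\min_Q\E J_Q^s .
$$
The minimum exists by compactness. We fix a minimiser $Q_n^s$ and call
$$
J_n^s=J^s_{Q_n^s}
$$
the {\em tilted information function} at slope $s$. Since $-\log$ is strictly convex,
another minimiser gives the same function almost everywhere. For a finite alphabet and
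the Hamming distortion, the same definition with $s=\infty$ gives $I_n$.

By the Gibbs variational principle $F_n(s)=\inf_D(R_n(D)+snD)$. The sequence $F_n(s)$ is
subadditive, as one sees by taking products for $Q$. Hence
$$
F(s)=\lim_n\frac{F_n(s)}n=\inf_n\frac{F_n(s)}n=\inf_D\,(R(D)+sD)
$$
is concave, and for $D>0$
\begin{equation}\label{duality}
R(D)=\max_{s\ge0}\,(F(s)-sD).
\end{equation}
The maximisers are those $s$ for which $-s$ is a subgradient of $R$ at $D$.

\subsection{Results}

Our first result is the ASIP for $J_n^s$.

\begin{theorem}\label{ASIP}
Assume that $\beta$ decays with power $p>1$. Then for every $s\ge0$ the limit
$$
\sigma^2(s)=\lim_{n\to\infty}\frac1n\Var J_n^s
$$
exists, and it is continuous in $s$. Moreover there are $\delta>0$ and, on an extension of
the probability space, a standard Brownian motion $B$ such that almost surely
$$
J_n^s=nF(s)+\sigma(s)B(n)+\OO(n^{\frac12-\delta}).
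$$
\end{theorem}

\noindent The next theorem assigns a unique slope to each distortion level.

\begin{theorem}\label{smooth}
If $\sum_k\beta(k)<\infty$, then $R$ is continuously differentiable on $(0,D_{\max})$.
\end{theorem}

Let $M(n,D,\varepsilon)$ be the least cardinality of a set $\mathcal C\subset\B^n$ with
$$
\mu\Big(\min_{y\in\mathcal C}\rho_n(X,y)\le nD\Big)\ge1-\varepsilon .
$$
The following is our main result.

\begin{theorem}\label{dispersion}
Assume that $\beta$ decays with power $p>1$. Let $0<D<D_{\max}$ and put $s=-R'(D)$ and
$\sigma=\sigma(s)$. Then for every $\varepsilon\in(0,1)$
$$
\log M(n,D,\varepsilon)=nR(D)+\sigma\sqrt n\,\Phi^{-1}(1-\varepsilon)+o(\sqrt n).
$$
If $R$ is twice differentiable at $D$, which is so for Lebesgue almost every $D$, then the
error is $\OO(n^{\frac12-\delta})$ for some $\delta>0$.
\end{theorem}

There is also a pointwise statement. A {\em code of distortion $D$} is a measurable map
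$c:\A^n\to\B^n$ with countable range and $\rho_n(x,c(x))\le nD$ for all $x$, together with
lengths $L(y)$ on its range which satisfy Kraft's inequality $\sum_ye^{-L(y)}\le1$. For a
sequence of codes, one for each $n$, we write $L_n=L(c(X_{(0,n]}))$.

\begin{theorem}\label{coding}
Under the assumptions of Theorem~\ref{dispersion}:\\
(i) For every sequence of codes of distortion $D$, almost surely
$L_n\ge J_n^s-snD-2\log n$ for all large $n$.\\
(ii) There is a sequence of codes of distortion $D$ for which $L_n-(J_n^s-snD)$ is
$o(\sqrt n)$ in probability and $o(\sqrt{n\log\log n})$ almost surely.\\
(iii) If $R$ is twice differentiable at $D$, then these codes satisfy
$$
L_n=nR(D)+\sigma B(n)+\OO(n^{\frac12-\delta})
$$
almost surely for some $\delta>0$.
\end{theorem}

\noindent Part~(i) is the known sample converse (compare~\cite{Kie,Kon2,KZ}). We include
it because it shows that the codes of part~(ii) are optimal. As $F(s)-sD=R(D)$,
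Theorems~\ref{ASIP} and~\ref{coding} give the following.

\begin{corollary}
Under the assumptions of Theorem~\ref{dispersion}, every sequence of codes of distortion
$D$ satisfies almost surely
$$
\limsup_{n\to\infty}\frac{L_n-nR(D)}{\sqrt{2n\log\log n}}\ge\sigma,\qquad
\liminf_{n\to\infty}\frac{L_n-nR(D)}{\sqrt{2n\log\log n}}\ge-\sigma .
$$
For the codes of Theorem~\ref{coding}(ii) both are equalities, and
$(L_n-nR(D))/\sqrt n$ converges in law to the centred normal distribution with variance
$\sigma^2$.
\end{corollary}

\noindent The value $\sigma=0$ is allowed throughout. We make no attempt to optimise
$\delta$. The codes depend on $\mu$, and since $\rho$ is bounded the Gaussian case
of~\cite{TK} is not included.

\subsection{Examples}

{\bf (I) Bernoulli measures:} Here $(Q_1^s)^{\otimes n}$ is a minimiser, so that
$\sigma^2=\Var J_1^s$. This is the dispersion of~\cite{Kon2,IK,KV}.

\vspace{2mm}\noindent
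{\bf (II) Markov and Gibbs measures:} The coefficients $\beta(k)$ decay exponentially for
irreducible aperiodic finite-state Markov chains, for functions of such chains, and for
Gibbs measures of H\"older potentials on mixing subshifts of finite type~\cite{Bow}. The
theorems therefore apply to all of these, for every $\rho$ and every $0<D<D_{\max}$. By
Proposition~\ref{var} below, the dispersion is approximated at a polynomial rate by
solving the finite dimensional convex problems which define $J_n^s$.

Take for instance the symmetric two-state chain with flip probability $q<\frac12$ and the
Hamming distortion. Below Gray's critical distortion the law of $X_{(0,n]}$ is obtained from
some $Q$ by flipping the letters independently with probability $D$~\cite{Gray}. Then
$J_n^s=I_n+n\log(1-D)$, and $\sigma^2=q(1-q)\log^2\frac{1-q}q$ is the lossless variance.
Theorem~\ref{dispersion} also covers the remaining values $D<\frac12$, where this
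description is no longer available.

\vspace{2mm}\noindent
{\bf (III) The power $p=1$ does not suffice:} Let $\A=\{0,1,*\}$ and $\B=\{0,1\}$, with
$\rho(*,\cdot)=0$ and the Hamming distortion otherwise. Cut $\mathbb Z$ by a stationary
renewal process whose intervals are longer than $k$ with probability $(k+1)^{-2}$. Toss a
fair coin for each interval, and fill it accordingly with $*$'s or with independent fair
bits. Then $D_{\max}=\frac14$. By classical renewal theory (see~\cite{Dav} for such chains),
$\beta(k)=\OO(1/k)$, and the number $m_n$ of bits in $(0,n]$ is such that
$(m_n-\frac n2)/\sqrt{n\log n}$ has a nondegenerate normal limit.

Let $q_n$ be the probability of at most $nD$ heads in $m_n$ fair tosses. Given the positions
of the $*$'s, each codeword covers $X$ with probability $q_n$. Given $X$, a uniformly random
codeword covers it with the same probability. By the union bound and by random coding,
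$\log M(n,D,\varepsilon)$ therefore lies, up to $\OO(\log n)$, between two quantiles of order
$1-\varepsilon+o(1)$ of
$$
-\log q_n=m_n\big(\log2-h(nD/m_n)\big)+\OO(\log n),
$$
where $h$ is the binary entropy. At $m_n=\frac n2$ the main term has derivative
$\log(2-4D)>0$ in $m_n$. So for $\varepsilon\neq\frac12$ the second order term has the exact
order $\sqrt{n\log n}$.

\section{Near additivity and the variance}\label{variance}

Except in Section~\ref{proof.smooth} we assume that $\beta$ decays with power $p$, where
without loss of generality $1<p<2$. We fix
$$
\frac1{1+p}<\alpha<\frac12 .
$$
Constants $C$ may change from line to line, and they are uniform when the slopes stay in a
bounded interval. The exponent $\delta>0$ will be decreased finitely many times.

\subsection{Near additivity}

For $\Lambda=(a,b]$ put $J^s_\Lambda=J^s_{b-a}\circ T^a$, and let $J^s_\emptyset=0$. For every
$Q$ on $\B^n$ we have $0\le J_Q^s\le sn$, and $s\mapsto J_Q^s(x)$ is concave and
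$n$-Lipschitz. All we use about the minimisers is the classical optimality
condition~\cite{Ber,Csi}
\begin{equation}\label{KT}
\E\,e^{J_n^s-s\rho_n(X,y)}\le1\qquad\mbox{for every }y\in\B^n .
\end{equation}
It follows by differentiating $\E J_Q^s$ along $Q=(1-t)Q_n^s+t\delta_y$ at $t=0$. If we
integrate~\eqref{KT} with respect to an arbitrary $Q$ we get $\E e^{J_n^s-J_Q^s}\le1$, and so
\begin{equation}\label{compete}
\PP(J_n^s>J_Q^s+u)\le e^{-u}.
\end{equation}
In particular, with $Q=Q_n^{s'}$,
\begin{equation}\label{two.slopes}
\PP\big(J_n^s>J_n^{s'}+n|s-s'|+u\big)\le e^{-u}.
\end{equation}

For $a<b<c$ define the {\em defect}
$$
Z^s(a,b,c)=J^s_{(a,b]}+J^s_{(b,c]}-J^s_{(a,c]} .
$$

\begin{lemma}\label{defect}
(i) For all $a<b<c$, $s\ge0$ and $k\ge1$,
$$
\PP\big(|Z^s(a,b,c)|>(s+2)k\big)\le\beta(k)+3e^{-k}.
$$
(ii) Let $\mathcal S\subset[0,S]$ have at most $N^2$ elements. Outside an event of
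probability $CN^{1-\alpha(1+p)}$, where $C$ does not depend on $S$,
$$
|Z^s(a,b,c)|\le4(S+1)N^\alpha\qquad\mbox{for all }s\in\mathcal S,\ 0\le a<b<c\le N .
$$
\end{lemma}

\begin{proof}
Write $Z=Z^s(a,b,c)$. By~\eqref{compete} with $Q=Q^s_{b-a}\otimes Q^s_{c-b}$ we have
$\PP(Z<-k)\le e^{-k}$.

For the upper bound we open a gap $(b,b']$, where $b\le b'\le c$. Apply~\eqref{compete} to the
product of any measure on the gap with $Q^s_{c-b'}$. Outside probability $e^{-k}$ this gives
$$
J^s_{(b,c]}\le J^s_{(b',c]}+s(b'-b)+k .
$$
Since $\rho\ge0$, we also have
$$
J^s_{(a,c]}\ge\tilde J:=-\log\int e^{-s\rho_{(a,b]}(X,y)-s\rho_{(b',c]}(X,y)}\,dQ^s_{c-a}(y),
$$
where the coordinates of $y$ are indexed by $(a,c]$. Put
$V=J^s_{(a,b]}+J^s_{(b',c]}-\tilde J$. This is a function of $X_{(a,b]}$ and $X_{(b',c]}$, and
outside the above event $Z\le V+s(b'-b)+k$.

If the two blocks were independent, the expectation of $e^V$ would be
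$$
\int\E e^{J^s_{(a,b]}-s\rho_{(a,b]}(X,y)}\;\E e^{J^s_{(b',c]}-s\rho_{(b',c]}(X,y)}\,dQ^s_{c-a}(y),
$$
which is at most $1$ by~\eqref{KT}. So $\{V>k\}$ has probability at most $e^{-k}$ under the
product law. With $b'=\min(b+k,c)$ its true probability is at most $e^{-k}+\beta(k)$. This
proves~(i).

For (ii) take $k=\lceil N^\alpha\rceil$. Let $g$ be the least multiple of $k$ with $g\ge b$,
and put $b'=\min(g+k,c)$, so that $b'-b\le2k$. The union of all the events $\{V>k\}$ which
belong to one value of $g$ depends only on $(X_i)_{i\le g}$ and $(X_i)_{i>g+k}$. We may thus
take the union bound under the product law, and pay $\beta(k)$ only once for each $g$. Hence
all defects are at most $2(S+1)k$ in absolute value, outside probability
$$
(N/k+1)\beta(k)+3N^5e^{-k}\le CN^{1-\alpha(1+p)} .\qedhere
$$
\end{proof}

Part (i) holds for every stationary measure. If $\sum_k\beta(k)<\infty$ it gives
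$\E|Z^s|\le C$. Then $F_n(s)-C$ is superadditive, and therefore
\begin{equation}\label{mean}
0\le F_n(s)-nF(s)\le C .
\end{equation}

\subsection{The variance}

We shall have to compare different slopes. So we fix $s,s'$ and study the centred difference
$$
G_\Lambda=J^s_\Lambda-J^{s'}_\Lambda-\E\big(J^s_\Lambda-J^{s'}_\Lambda\big),\qquad G_n=G_{(0,n]}.
$$
As $J^0_\Lambda=0$, the choice $s'=0$ gives the centred tilted information function itself.
Clearly $|G_\Lambda|\le C|\Lambda|$. Suppose $\Lambda$ is split into two intervals
$\Lambda_1,\Lambda_2$. The corresponding defect of $G$ is bounded by $C|\Lambda|$, and so by
Lemma~\ref{defect}(i)
\begin{equation}\label{defect.L2}
\|G_{\Lambda_1}+G_{\Lambda_2}-G_\Lambda\|_2^2\le C\sum_{k\le C|\Lambda|}k^{1-p}
\le C|\Lambda|^{1-2\kappa_0},\qquad\kappa_0=\frac{p-1}2 .
\end{equation}
For a block length $b$ we write $\xi_i=G_{((i-1)b,ib]}$.

\begin{lemma}\label{blocks}
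For all $m,b\ge1$,
$$
\Big\|G_{mb}-\sum_{i=1}^m\xi_i\Big\|_2\le C\sqrt{mb}\;b^{-\kappa_0}.
$$
\end{lemma}

\begin{proof}
First let $m=2^k$ and bisect $(0,mb]$ repeatedly. Up to sign, the difference is a sum over the
levels $j=1,\dots,k$. Level $j$ consists of the $mb/l$ defects of consecutive intervals of
length $l=2^jb$. These defects are centred and bounded by $Cl$, and they have variance at most
$Cl^{2-p}$ by~\eqref{defect.L2}. Two of them which are $i\ge2$ places apart have covariance at
most
$$
Cl^2\beta((i-1)l)\le Cl^{2-p}(i-1)^{-p}.
$$
Since $p>1$, the sum at level $j$ has norm at most $C\sqrt{mb}\,l^{-\kappa_0}$. Summing over
$j$ gives the claim.

In general write $m=2^{k_1}+2^{k_2}+\cdots$ with $k_1>k_2>\cdots$, and split off the
corresponding pieces one at a time. The $i$th split takes place in an interval shorter than
$2^{k_i+1}b$. Both its defect and the error within the $i$th piece have norm at most
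$C2^{k_i/2}b^{\frac12-\kappa_0}$. These bounds sum to at most $C\sqrt m\,b^{\frac12-\kappa_0}$.
\end{proof}

\begin{proposition}\label{var}
The limit $v=v(s,s')$ of $v_n=\frac1n\E G_n^2$ exists. There is $\kappa\in(0,\kappa_0]$,
depending only on $p$, such that
$$
|v_n-v|\le Cn^{-\kappa},\qquad v(s,s')\le C|s-s'|^\kappa .
$$
\end{proposition}

\begin{proof}
Lemma~\ref{blocks} with $b=1$ and the summability of $\beta$ give $\|G_n\|_2\le C\sqrt n$.

Now let $b$ be arbitrary. For $i\ge2$ we have $|\Cov(\xi_1,\xi_{1+i})|\le Cb^{2-p}(i-1)^{-p}$.
For neighbouring blocks we open a gap of length $k=\lfloor b^\theta\rfloor$, where
$\frac1p<\theta<1$. By~\eqref{defect.L2},
$\|\xi_2-G_{(b+k,2b]}\|_2\le C\sqrt k+Cb^{\frac12-\kappa_0}$. Hence
$$
|\Cov(\xi_1,\xi_2)|\le C\big(\sqrt{bk}+b^{1-\kappa_0}+b^2k^{-p}\big)\le Cb^{1-\kappa}
$$
with $\kappa=\min(\frac{1-\theta}2,\kappa_0,\theta p-1)$. Consequently, uniformly in $m$,
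\begin{equation}\label{block.variance}
\E\Big(\sum_{i=1}^m\xi_i\Big)^2=mb\,\big(v_b+\OO(b^{-\kappa})\big).
\end{equation}
With Lemma~\ref{blocks} this yields $|v_{mb}-v_b|\le Cb^{-\kappa}$. Comparing both $v_a$ and
$v_b$ with $v_{ab}$, we see that $(v_n)$ is a Cauchy sequence and that it converges at the
stated rate.

For $s\neq s'$ take $b=\lceil1/|s-s'|\rceil$. Using~\eqref{two.slopes} in both directions we
get $\|G_b\|_2\le C$. Thus $v\le v_b+Cb^{-\kappa}\le Cb^{-\kappa}\le C|s-s'|^\kappa$.
\end{proof}

\noindent In particular $\sigma^2(s)=v(s,0)$ exists. It is continuous because
$|\sigma(s)-\sigma(s')|\le\sqrt{v(s,s')}$.

\section{Proof of the ASIP (Theorem~\ref{ASIP})}\label{proof.ASIP}

We first construct a coupling on a finite horizon. Its uniformity in the slopes will be
used in Section~\ref{proof.coding}.

\begin{proposition}\label{coupling}
There is $\delta>0$ such that for all $N,s,s'$ there is, on an extension of the probability
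space, a standard Brownian motion $B$ with
$$
\PP\Big(\max_{n\le N}|G_n-\sqrt v\,B(n)|>CN^{\frac12-\delta}\Big)\le CN^{-\delta}.
$$
\end{proposition}

\begin{proof}
Call a quantity {\em negligible} if, for some $\delta>0$, it is $\OO(N^{\frac12-\delta})$ outside
an event of probability $\OO(N^{-\delta})$. Fix $\gamma\in(\alpha,\frac12)$ and put
$b=\lceil N^\alpha\rceil$ and $r=\lceil N^{\gamma-\alpha}\rceil+1$.

{\bf (I)} We replace $G_n$ by a sum over blocks. For a dyadic interval
$\Lambda=(l2^jb,(l+1)2^jb]$ contained in $(0,N]$, let $E_\Lambda$ be $G_\Lambda$ minus the sum of
those $\xi_i$ whose blocks lie in $\Lambda$. Let $E_j^*$ be the largest $|E_\Lambda|$ at level
$j$. Bounding the square of the maximum by the sum of the squares, we get from
Lemma~\ref{blocks} that $\|E_j^*\|_2\le C\sqrt N\,b^{-\kappa_0}$.

Every interval $(0,n]$ is a union of dyadic intervals of distinct levels and a remainder
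shorter than $b$. If $Z^*$ is the largest absolute value of a defect of $G$ in $(0,N]$, then
$$
\max_{n\le N}\Big|G_n-\sum_{i\le n/b}\xi_i\Big|\le\sum_jE_j^*+CZ^*\log(2N)+Cb .
$$
This is negligible by Chebyshev's inequality and Lemma~\ref{defect}(ii).

{\bf (II)} Put $U_j=\sum_{(j-1)r<i<jr}\xi_i$ and $V_j=\xi_{jr}$ for $j\le N/(rb)$. An incomplete
group of blocks contributes at most $Crb\le CN^\gamma$. The $U_j$ are separated by gaps of length
$b$. By Berbee's lemma they coincide with i.i.d.\ variables outside probability
$(N/b)\beta(b)\le CN^{1-\alpha(1+p)}$. The same holds for the $V_j$. By Doob's inequality the
largest partial sum of the independent copies of the $V_j$ has $L^2$-norm at most
$C\sqrt{N/r}$, and it is therefore negligible.

{\bf (III)} By~\eqref{block.variance} we have $\E U_j^2=(r-1)b\,(v+\OO(b^{-\kappa}))$, and also
$|U_j|\le CN^\gamma$. The Skorokhod embedding represents the partial sums of the independent
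copies as $B_0(\tau_1+\dots+\tau_j)$. Here $B_0$ is a standard Brownian motion, and the $\tau_i$
are i.i.d.\ with
$$
\E\tau_i=\E U_i^2,\qquad\E\tau_i^2\le C\E U_i^4\le CN^{2\gamma}rb .
$$
By Doob's inequality
$$
\Big\|\max_{n\le N}\Big|\sum_{i\le n/(rb)}\tau_i-vn\Big|\,\Big\|_2
\le C\big(N^{\frac12+\gamma}+N/r+Nb^{-\kappa}+rb\big)\le CN^{1-2\delta'}
$$
for some $\delta'>0$. So the two clocks differ by at most $N^{1-\delta'}$ outside probability
$CN^{-\delta'}$. By the Gaussian tail bound, $B_0$ oscillates by at most
$CN^{\frac{1-\delta'}2}\log(2N)$ on all subintervals of $[0,CN]$ of that length, outside
probability $C/N$. Hence $\max_{n\le N}|G_n-B_0(vn)|$ is negligible. We take
$B(t)=B_0(vt)/\sqrt v$ if $v>0$, and $B=B_0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ASIP}]
Take $s'=0$ and $\Lambda_k=(2^k+k,2^{k+1}]$ for $k\ge1$. Since $\sum_k\beta(k)<\infty$, Berbee's
lemma gives independent copies of the blocks $X_{\Lambda_k}$ which almost surely agree with the
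originals for all large $k$. Apply Proposition~\ref{coupling} to each copy, using independent
extensions. Join the resulting independent Brownian paths, with further independent Brownian
increments over the gaps, into one Brownian motion $B$. By the Borel--Cantelli lemma the error on
$\Lambda_k$ is almost surely $\OO(2^{k(\frac12-\delta)})$.

The interval $(0,n]$ consists of $\OO(\log n)$ blocks and gaps, of which the last may be
incomplete. The gaps contribute $\OO(\log^2n)$ to $G_n$, and almost surely also to $B(n)$. By
Lemma~\ref{defect}(ii) along $N=2^k$ and the Borel--Cantelli lemma, the defects at the cuts
contribute $\OO(n^\alpha\log n)$ almost surely. Thus
$G_n=\sigma(s)B(n)+\OO(n^{\frac12-\delta})$, and~\eqref{mean} finishes the proof.
\end{proof}

\section{Proof of differentiability (Theorem~\ref{smooth})}\label{proof.smooth}

A differentiable convex function is continuously differentiable. So it is enough to show that the
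maximiser in~\eqref{duality} is unique when $0<D<D_{\max}$. Suppose it is not. Let $s$ be an
interior point of the interval of maximisers, and let $s'\ne s$ be another maximiser. Then
\begin{equation}\label{flat}
F'(s)=D,\qquad F(s')-F(s)=(s'-s)D .
\end{equation}
We will construct a stationary reproduction whose distortion is a function of the source plus a
coboundary, and deduce that $D\ge D_{\max}$.

\vspace{2mm}\noindent
{\bf (I) An estimate on finite blocks.} Let $P_N$ be the law of $(X,Y)$, where $X$ has law $\mu$
and $Y\in\B^N$ has the conditional law
$$
W_N(dy|x)=e^{J_N^s(x)-s\rho_N(x,y)}\,Q_N^s(dy).
$$
Put $D_N=\frac1N\int\rho_N\,dP_N$. Using $Q_N^s$ as a competitor at slope $t$, Jensen's inequality
gives $F_N(t)\le F_N(s)+(t-s)ND_N$. Hence every limit point of $(D_N)$ is a supergradient of $F$
at $s$, and $D_N\to D$ by~\eqref{flat}.

For an interval $\Lambda\subset(0,N]$ put
$$
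\zeta_\Lambda=J^{s'}_\Lambda-J^s_\Lambda-(s'-s)\rho_\Lambda(X,Y).
$$
We claim that, uniformly in $N$ and $\Lambda$,
\begin{equation}\label{zeta}
\int\zeta_\Lambda^+\,dP_N\le C .
\end{equation}
Let $k\ge1$. Let $\Lambda_-$ and $\Lambda_+$ be the parts of $(0,N]$ to the left and to the right of
$\Lambda$, with the $k$ letters next to $\Lambda$ removed from each. They may be empty. The joint law
$\nu$ of $(X_{\Lambda_-},X_\Lambda,X_{\Lambda_+})$ is within $2\beta(k)$ of the product law $\nu'$.
The Hahn decomposition of $\nu-2\nu'$ gives a set $H$ such that $\nu\le2\nu'$ on $H$ and
$$
\nu(H^c)\le2(\nu-\nu')(H^c)\le4\beta(k).
$$
By~\eqref{compete} the event
$$
H'=\big\{J_N^s\le J^s_{\Lambda_-}+J^s_\Lambda+J^s_{\Lambda_+}+(2s+1)k\big\}
$$
has probability at least $1-e^{-k}$. On $H'$ we have, for every $y$,
$$
\zeta_\Lambda+J_N^s-s\rho_N\le(2s+1)k+(J^s_{\Lambda_-}-s\rho_{\Lambda_-})
+(J^{s'}_\Lambda-s'\rho_\Lambda)+(J^s_{\Lambda_+}-s\rho_{\Lambda_+}).
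$$
We exponentiate, integrate over $H\cap H'$, and bound $\nu$ by $2\nu'$. The integral then factors,
and~\eqref{KT} applies to each of the three factors. After integrating over $y$ with respect to
$Q_N^s$ we get
$$
\int_{H\cap H'}e^{\zeta_\Lambda}\,dP_N\le2e^{(2s+1)k}.
$$
Therefore $P_N(\zeta_\Lambda>(2s+2)k)\le4\beta(k)+3e^{-k}$. Summing over $k$ proves~\eqref{zeta}.

\vspace{2mm}\noindent
{\bf (II) A coboundary.} Extend $Y$ by a fixed letter outside $(0,N]$, and let $T$ also denote the
shift on $\A^{\mathbb Z}\times\B^{\mathbb Z}$. Along a subsequence the measures
$\bar P_N=\frac1N\sum_{j=0}^{N-1}T^j_*P_N$ converge weakly to an invariant measure $P$. Its first
marginal is $\mu$, and $\int\rho(X_1,Y_1)\,dP=D$.

The function $\zeta_n=\zeta_{(0,n]}$ is continuous, so that $\int\zeta_n^+\,dP\le C$
by~\eqref{zeta}. By~\eqref{mean} and~\eqref{flat},
$$
\int\zeta_n\,dP=F_n(s')-F_n(s)-(s'-s)nD\ge-C .
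$$
Hence $(\zeta_n)$ is bounded in $L^1(P)$. Put $g(X)=\E_P(\rho(X_1,Y_1)|X)$ and
$f=\rho(X_1,Y_1)-g(X)$. Then the sums
$$
f_n=\sum_{i=0}^{n-1}f\circ T^i=\frac{\zeta_n-\E_P(\zeta_n|X)}{s-s'}
$$
are bounded in $L^1(P)$ as well.

It is well known that $f$ must then be a coboundary. Indeed, the functions
$u_m=\frac1m\sum_{n=1}^mf_n$ are bounded in $L^1$, and
$u_m-u_m\circ T=f-\frac1mf_m\circ T$ tends to $f$ in $L^1$. By the theorem of
Koml\'os~\cite{Kom}, an $L^1$-bounded sequence has a subsequence whose Ces\`aro means converge
almost surely to an integrable function. Applied to $(u_m)$ this gives $u\in L^1(P)$ with
\begin{equation}\label{coboundary}
\rho(X_1,Y_1)=g(X)+u-u\circ T .
\end{equation}

\vspace{2mm}\noindent
{\bf (III) Resampling a block.} Fix a finite interval $\Lambda$. Let $X'$ agree with $X$ outside
$\Lambda$ and be a conditionally independent copy of $X$ given $X_{\Lambda^c}$. The law $\pi$ of
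$(X,X')$ is symmetric, and both of its marginals are $\mu$.

Let $\bar W_N(\cdot|x)$ be the average of the shifted kernels $W_N$. It is the conditional law of
$Y$ under $\bar P_N$. Let $W(\cdot|x)$ be the conditional law of $Y$ under $P$. Changing one letter
of $x$ changes each of $J_N^s$ and $s\rho_N$ by at most $s$. So if $x$ and $x'$ agree outside
$\Lambda$, then
\begin{equation}\label{comparable}
\bar W_N(\cdot|x)\le e^{2s|\Lambda|}\,\bar W_N(\cdot|x').
\end{equation}
For continuous $\psi\ge0$ the functions $\int\psi\,d\bar W_N(\cdot|x)$ are uniformly bounded, and
along our subsequence they converge weakly in $L^2(\mu)$ to $\int\psi\,dW(\cdot|x)$. They then also
converge weakly in $L^2(\pi)$, as functions of either coordinate. Weak limits preserve
inequalities. Using a countable dense set of functions $\psi$, we find that $W$
satisfies~\eqref{comparable} for $\pi$-almost every $(x,x')$, and by symmetry also with $x$ and
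$x'$ interchanged. Thus each of the measures
$$
\Pi=\pi(dx,dx')\,W(dy|x),\qquad\Pi'=\pi(dx,dx')\,W(dy|x')
$$
is at most $e^{2s|\Lambda|}$ times the other. In particular, under $\Pi$ the law of $(X,Y)$ is $P$,
and the law of $(X',Y)$ is at most $e^{2s|\Lambda|}P$.

Put $\Theta=\rho_\Lambda(X,Y)-\rho_\Lambda(X',Y)$. Sum~\eqref{coboundary} along the orbits of
$(X,Y)$ and of $(X',Y)$, and subtract. For large $m$ we get, $\Pi$-almost surely,
\begin{align*}
\Theta={}&\sum_{i=-m}^{m-1}\big(g(T^iX)-g(T^iX')\big)\\
&+\big[u(T^{-m}(X,Y))-u(T^{-m}(X',Y))\big]-\big[u(T^{m}(X,Y))-u(T^{m}(X',Y))\big].
\end{align*}
Both square brackets tend to zero in $L^1(\Pi)$. For continuous $u$ this holds because the distance
between the two arguments tends to zero uniformly. For general $u$ it follows by approximation in
$L^1(P)$, since both arguments have laws bounded by $e^{2s|\Lambda|}P$ for every $m$.

Consequently $\Theta$ agrees $\Pi$-almost surely with a function of $(X,X')$ alone. It agrees with
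the same function $\Pi'$-almost surely, and so $\int\Theta\,d\Pi=\int\Theta\,d\Pi'$. But
interchanging $X$ and $X'$ takes $\Pi$ to $\Pi'$ and $\Theta$ to $-\Theta$. Hence both integrals
vanish, that is
\begin{equation}\label{resampled}
|\Lambda|D=\sum_{i\in\Lambda}\int\rho(X_i',Y_i)\,d\Pi .
\end{equation}

\vspace{2mm}\noindent
{\bf (IV) Conclusion.} Suppose $i\in\Lambda$ has distance more than $k$ from $\Lambda^c$. The joint
law of $X_i$ and the two half-lines which make up $X_{\Lambda^c}$ is within $2\beta(k)$ of the triple
product. So the law of $(X_i',X_{\Lambda^c})$ is within $3\beta(k)$ of the product of its two
marginals. Under $\Pi$, the variables $X'$ and $Y$ are conditionally independent given
$X_{\Lambda^c}$. Hence the law of $(X_i',Y_i)$ is also within $3\beta(k)$ of the product of its
marginals, and
$$
\int\rho(X_i',Y_i)\,d\Pi\ge D_{\max}-3\beta(k).
$$
We insert this in~\eqref{resampled}, and let first $|\Lambda|$ and then $k$ go to infinity. This
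gives $D\ge D_{\max}$, a contradiction.\qed

\section{Proof of the coding theorems (Theorems~\ref{dispersion} and~\ref{coding})}
\label{proof.coding}

Fix $0<D<D_{\max}$ and $s=-R'(D)$. By Theorem~\ref{smooth}, $s$ is the only maximiser
in~\eqref{duality}. We look for a measure on $\B^n$ which gives mass about $e^{-J_n^s+snD}$ to the
ball $\{y:\rho_n(X,y)\le nD\}$. For independent letters this comes from the concentration of the
distortion under the tilted measure. We have no such information here, and we use convexity instead.

\subsection{Meeting the distortion constraint}

The following lemma is deterministic. Its induction step is the simplest case of the
Shapley--Folkman lemma~\cite{Sta}: of two summands, only one has to be convexified.

\begin{lemma}\label{bisection}
Let $S>0$ and $\Delta\ge0$. For every nonempty interval $\Lambda\subset(0,n]$ let a function
$\ell_\Lambda:\{0,\dots,|\Lambda|\}\to[0,\infty]$ be given which is not identically infinite, and put
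$$
\varphi_\Lambda(t)=\min_d\,(\ell_\Lambda(d)+td),\qquad
\varphi^*_\Lambda(\tau)=\max_{0\le t\le S}\,(\varphi_\Lambda(t)-t\tau).
$$
Assume that $\varphi_{\Lambda'}+\varphi_{\Lambda''}\le\varphi_\Lambda+\Delta$ on $[0,S]$ whenever
$\Lambda$ is split into two intervals $\Lambda',\Lambda''$. Then for every $\Lambda$ and every
$\tau\in\mathbb R$ there are a partition of $\Lambda$ into at most $1+\lceil\log_2|\Lambda|\rceil$
intervals $\Lambda_j$ and integers $d_j$ such that
$$
\sum_j\ell_{\Lambda_j}(d_j)+S\Big(\sum_jd_j-\tau\Big)^+
\le\varphi_\Lambda^*(\tau)+\Delta\lceil\log_2|\Lambda|\rceil+S .
$$
\end{lemma}

\begin{proof}
Let $\varphi$ be a concave piecewise linear function on $\mathbb R$, and let $t^*$ maximise
$\varphi(t)-t\tau$ on $[0,S]$. Then $\varphi$ has a supergradient $\tau^*$ at $t^*$ with
\begin{equation}\label{slack}
S(\tau^*-\tau)^+=t^*(\tau^*-\tau).
\end{equation}
Indeed, one can take $\tau^*=\tau$ if $0<t^*<S$, some $\tau^*\le\tau$ if $t^*=0$, and some
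$\tau^*\ge\tau$ if $t^*=S$. Note also that the supergradients of $\varphi_\Lambda$ at $t^*$ form the
interval between the least and the greatest minimiser of $\ell_\Lambda(d)+t^*d$.

If $|\Lambda|=1$, apply this to $\varphi_\Lambda$ and let $d$ be the least minimiser. Then
$d\le\tau^*\le d+1$, and
$$
\ell_\Lambda(d)+S(d-\tau)^+\le\varphi_\Lambda(t^*)-t^*d+t^*(\tau^*-\tau)\le\varphi_\Lambda^*(\tau)+S .
$$

If $|\Lambda|>1$, split $\Lambda$ into halves $\Lambda',\Lambda''$ of length at most
$\lceil|\Lambda|/2\rceil$, and apply~\eqref{slack} to $\varphi_{\Lambda'}+\varphi_{\Lambda''}$. Then
$\tau^*=\tau'+\tau''$, where $\tau'$ and $\tau''$ are supergradients of the two summands at $t^*$. By
increasing one and decreasing the other we can arrange that one of them, say $\tau'$, is an endpoint of
its interval of supergradients. Then $\tau'$ is an integer, and
$$
\ell_{\Lambda'}(\tau')=\varphi_{\Lambda'}(t^*)-t^*\tau',\qquad
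\varphi^*_{\Lambda''}(\tau'')=\varphi_{\Lambda''}(t^*)-t^*\tau''.
$$
We take $\Lambda'$ with the integer $\tau'$ as one piece. The other pieces, with integers $d_j$, come
from the induction hypothesis for $(\Lambda'',\tau'')$. We have
$$
\Big(\tau'+\sum_jd_j-\tau\Big)^+\le\Big(\sum_jd_j-\tau''\Big)^++(\tau^*-\tau)^+ .
$$
By~\eqref{slack} the quantity to be estimated is therefore at most
$$
\varphi_{\Lambda'}(t^*)+\varphi_{\Lambda''}(t^*)-t^*\tau+\Delta\big(\lceil\log_2|\Lambda|\rceil-1\big)+S .
$$
The first three terms add up to at most $\varphi^*_\Lambda(\tau)+\Delta$.
\end{proof}

\subsection{Construction of the codes}

Let $N$ be a large power of $2$ and $N/2<n\le N$. By compactness there is a finite set $\B_0\subset\B$
with $\min_{b\in\B_0}\rho(a,b)\le D/2$ for all $a$. Put
$$
S=\frac2D\log(N|\B_0|),\qquad\mathcal S=[0,S]\cap N^{-1}\mathbb Z,\qquad
\bar Q_m=\frac1{|\mathcal S|}\sum_{t\in\mathcal S}Q_m^t ,
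$$
and note that $|\mathcal S|\le N^2$. For $\Lambda\subset(0,N]$ let
$$
K_\Lambda(t)=J^t_{\bar Q_{|\Lambda|}}(X_\Lambda),\qquad K_n=K_{(0,n]}.
$$
Since the measure $\bar Q_m$ does not depend on $t$, the function $K_\Lambda$ is concave and
$N$-Lipschitz. For every fixed $t\in[0,S]$ we have
\begin{equation}\label{K.J}
\PP\big(|K_\Lambda(t)-J^t_\Lambda|>13\log N\big)\le2N^{-10}.
\end{equation}
The lower bound on $K_\Lambda(t)$ is~\eqref{compete}. For the upper bound choose $t'\in\mathcal S$ with
$|t-t'|\le1/N$, observe that $K_\Lambda(t)\le J^{t'}_\Lambda+\log|\mathcal S|+1$, and
use~\eqref{two.slopes}.

\begin{proposition}\label{codes}
There are codes of distortion $D$ such that, outside an event of probability $CN^{-\delta}$, for all
$N/2<n\le N$
$$
L_n\le\max_{0\le t\le S}\,(K_n(t)-tnD)+CN^\alpha\log^2N .
$$
\end{proposition}

\begin{proof}
{\bf (I)} For $d\in\{0,\dots,|\Lambda|\}$ put
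$\ell_\Lambda(d)=-\log\bar Q_{|\Lambda|}\{y:\rho_\Lambda(X,y)\le d\}$. Splitting the integral which defines
$K_\Lambda$ according to the value of $\lceil\rho_\Lambda\rceil$, we get
$$
\max_de^{-\ell_\Lambda(d)-td}\le e^{-K_\Lambda(t)}\le\sum_de^{-\ell_\Lambda(d)-t(d-1)}.
$$
Hence $K_\Lambda\le\varphi_\Lambda\le K_\Lambda+S+\log(N+1)$ on $[0,S]$. We combine this with
Lemma~\ref{defect}(ii), with~\eqref{K.J} for all $\Lambda$ and all $t\in\mathcal S$, and with the
Lipschitz bound between the points of $\mathcal S$. It follows that outside probability $CN^{-\delta}$ the
hypothesis of Lemma~\ref{bisection} holds on all of $(0,N]$, with $\Delta=CN^\alpha\log N$.

{\bf (II)} Let $Q^*$ be the law of the following random word in $\B^n$. Choose uniformly a partition of
$(0,n]$ into at most $1+\lceil\log_2n\rceil$ intervals; there are $e^{\OO(\log^2N)}$ such partitions. Fill
the intervals independently according to the measures $\bar Q_m$. Then choose $r$ uniformly from
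$\{0,\dots,n\}$, and $r$ times overwrite a uniformly chosen position by a uniformly chosen letter of
$\B_0$. Put
$$
q(x)=Q^*\{y:\rho_n(x,y)\le nD\}.
$$

If $\rho_n(x,y)>nD$, then some position has distortion greater than $D$, and a suitable letter of $\B_0$
lowers it by at least $D/2$. No position is corrected twice. So a word with $\rho_n(x,y)\le nD+w$, where
$w\ge0$, is brought into the ball by at most $\min(n,2w/D+1)$ corrections. The random overwriting makes
exactly these corrections with probability at least $e^{-Sw-C\log N}$. In particular $q>0$ everywhere.
Moreover, for each of our partitions $(\Lambda_j)$ and all integers $0\le d_j\le|\Lambda_j|$,
$$
-\log q(X)\le\sum_j\ell_{\Lambda_j}(d_j)+S\Big(\sum_jd_j-nD\Big)^++C\log^2N .
$$
On the event of part~(I), Lemma~\ref{bisection} with $\tau=nD$ now gives
$$
-\log q(X)\le\max_{0\le t\le S}\,(K_n(t)-tnD)+CN^\alpha\log^2N .
$$

{\bf (III)} We pass from $Q^*$ to a code by the usual random coding argument (cf.~\cite{KZ}). Draw an
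infinite list of independent words from $Q^*$, and let $\iota(x)$ be the index of the first one within
distortion $nD$ of $x$. Its mean is $1/q(x)$. By Fubini's theorem we can fix a list with
$\E(\iota(X)q(X))\le1$. Then $\iota(X)\le N^3/q(X)$ outside probability $N^{-3}$.

Interleave the first $|\B_0|^n$ words of this list with the words of $\B_0^n$. Every $x$ is now covered by
a word of index at most $2\min(\iota(x),|\B_0|^n)$, and we let $c(x)$ be the first such word. To a word
which first appears at index $i$ we give the length $\log i+\log(1+\log(2|\B_0|^n))$. Kraft's inequality
holds, and $L_n\le-\log q(X)+C\log N$ for all $N/2<n\le N$ outside probability $N^{-2}$.
\end{proof}

\subsection{Reduction to one slope}

It remains to replace the maximum in Proposition~\ref{codes} by the value at $t=s$. The concave function
$$
\chi(t)=F(t)-tD-R(D)
$$
vanishes at $s$ and is negative elsewhere. Therefore
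$$
\omega(a)=\max\{|t-s|:t\ge0,\ \chi(t)\ge-a\}
$$
tends to zero as $a\to0$, and so
$$
\theta_N=\omega(N^{-1/3})^{\kappa/2}+N^{-\delta}\longrightarrow0 .
$$

Suppose that $R$ is twice differentiable at $D$. Then $R(D+z)\le R(D)-sz+Cz^2$ for small $|z|$, and hence
$\chi(t)\le(t-s)z+Cz^2$. With $z=-(t-s)/(2C)$ we get $\chi(t)\le-(t-s)^2/(4C)$ for $t$ near $s$. In this
case $\omega(a)=\OO(\sqrt a)$, and $\theta_N$ is bounded by a negative power of $N$.

\begin{lemma}\label{one.slope}
For the codes of Proposition~\ref{codes}, all large $N$ and $1\le\lambda\le\log N$,
$$
\PP\Big(\max_{N/2<n\le N}\big(L_n-J_n^s+snD\big)>C\lambda\theta_N\sqrt N\Big)
\le Ce^{-\lambda^2/2}+CN^{-\delta}.
$$
\end{lemma}

\begin{proof}
Put $\eta=C_1\lambda\theta_N\sqrt N$ with a large constant $C_1$. For large $N$ we have
$4\eta/N\le N^{-1/3}$. Define $s_+>s$ by $\chi(s_+)=-4\eta/N$, and let $\bar s=\frac12(s+s_+)$. For
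$t\in\{s_+,\bar s\}$, Proposition~\ref{var} gives $\sqrt{v(t,s)}\le C\theta_N$.

Let $\Gamma_n(t)=K_n(t)-tnD$. We apply Proposition~\ref{coupling} to the pair $(t,s)$, together with the
bound $\PP(\max_{n\le N}|B(n)|>\lambda\sqrt N)\le2e^{-\lambda^2/2}$, and then~\eqref{mean}
and~\eqref{K.J}. If $C_1$ is large, then outside probability $Ce^{-\lambda^2/2}+CN^{-\delta}$
$$
|\Gamma_n(t)-\Gamma_n(s)-n\chi(t)|\le\eta\qquad\mbox{for all }n\le N,\ t\in\{s_+,\bar s\}.
$$
For $N/2<n\le N$ this implies
$$
\Gamma_n(s)-5\eta\le\Gamma_n(s_+)<\Gamma_n(s),\qquad\Gamma_n(\bar s)\le\Gamma_n(s)+\eta .
$$
Now we use that $\Gamma_n$ is concave. For $t\ge s_+$ we get $\Gamma_n(t)<\Gamma_n(s)$. For
$t\in[s,s_+]$ the reflected point $2\bar s-t$ also lies in $[s,s_+]$, and so
$$
\Gamma_n(t)\le2\Gamma_n(\bar s)-\Gamma_n(2\bar s-t)\le2\Gamma_n(\bar s)-\Gamma_n(s_+)
\le\Gamma_n(s)+7\eta .
$$
If $s>0$, the same argument applies on $[0,s]$, with the point $s_-<s$ at which $\chi=-4\eta/N$. This
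point exists for large $N$ because $\chi(0)<0$.

Hence $\max_{0\le t\le S}\Gamma_n(t)\le\Gamma_n(s)+7\eta$. The lemma follows from
Proposition~\ref{codes} and from~\eqref{K.J} at $t=s$, as we may assume $\delta<\frac12-\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coding}]
For every code of distortion $D$, the condition~\eqref{KT} and Kraft's inequality give
$$
\E\,e^{J_n^s-snD-L_n}\le\sum_ye^{-L(y)}\,\E\,e^{J_n^s-s\rho_n(X,y)}\le1 .
$$
Thus $\PP(L_n<J_n^s-snD-2\log n)\le n^{-2}$. This proves~(i) and the lower bounds in~(ii) and~(iii).

The upper bounds come from Lemma~\ref{one.slope}. Since $\theta_N\to0$, taking $\lambda$ fixed and
arbitrarily large shows that the excess is $o(\sqrt n)$ in probability. With
$\lambda=2\sqrt{\log\log N}$ the exceptional probabilities are summable over the powers $N$ of $2$. So the
excess is almost surely $\OO(\theta_N\sqrt{N\log\log N})$, which proves~(ii). If $R$ is twice
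differentiable at $D$, this bound is $\OO(n^{\frac12-\delta})$, and~(iii) follows from
Theorem~\ref{ASIP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dispersion}]
Write $M=M(n,D,\varepsilon)$, and let $E$ be the set which is covered by an optimal codebook.
Summing~\eqref{KT} over the codebook gives $\int_Ee^{J_n^s-snD}\,d\mu\le M$. Since
$\mu(E)\ge1-\varepsilon$, Markov's inequality gives the converse bound of~\cite{KV},
$$
\PP\big(J_n^s-snD\le\log M+\log n\big)\ge1-\varepsilon-\frac1n .
$$
On the other hand, a code has at most $e^a$ words of length at most $a$. Hence $\log M\le a$ whenever
$\PP(L_n\le a)\ge1-\varepsilon$.

Take the codes of Theorem~\ref{coding}(ii). By that theorem and Theorem~\ref{ASIP}, both
$$
\frac{J_n^s-snD-nR(D)}{\sqrt n}\qquad\mbox{and}\qquad\frac{L_n-nR(D)}{\sqrt n}
$$
converge in law to the centred normal distribution with variance $\sigma^2$. The two bounds on $\log M$
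therefore give the expansion with error $o(\sqrt n)$.

If $R$ is twice differentiable at $D$, we use Proposition~\ref{coupling} and Lemma~\ref{one.slope} with
$\lambda=\log N$. They show that $J_n^s-snD$ and $L_n$ are both within $Cn^{\frac12-\delta}$ of
$nR(D)+\sigma B(n)$ outside probability $Cn^{-\delta}$. As $\Phi^{-1}$ is Lipschitz near $1-\varepsilon$,
the error is then $\OO(n^{\frac12-\delta})$.
\end{proof}

\end{document}
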